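\documentclass[12pt,leqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\title{The bending map of a hyperbolic cone-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study convex cores of hyperbolic $3$-manifolds that have cone singularities of angles less than $\pi$ along knotted arcs and circles. We show that the map recording the cone angles and the bending lamination is proper, and we describe its image by explicit inequalities. When the lamination is a weighted multi-curve, these data determine the metric. The boundary may be compressible.
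\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected orientable $3$-manifold with non-empty boundary. Let $\Sigma\subset M$ be a disjoint union of $k$ circles and properly embedded arcs, and set $S=\partial M\setminus\Sigma$. A \emph{convex cone structure} on $(M,\Sigma)$ is a hyperbolic metric on $M$ with cone singularities along $\Sigma$, of angles $\theta=(\theta_\sigma)\in(0,\pi)^k$, whose boundary is locally convex, orthogonal to $\Sigma$, and pleated along a measured geodesic lamination $\lambda\in\ML(S)$. Such metrics arise as the convex cores of convex cocompact cone-manifolds, where the singular arcs are called particles (see \cite{MS} and \cite{LS}). We write $\cC(M,\Sigma)$ for the space of these structures. The subject of this paper is the \emph{bending map}
\[
b:\cC(M,\Sigma)\to(0,\pi)^k\times\ML(S),\qquad b(C)=(\theta,\lambda).
\]

Let $N$ be the complement in $M$ of an open regular neighborhood of $\Sigma$. Let $\Pi\subset\partial N$ be the multi-curve made of one meridian for each arc of $\Sigma$. We assume throughout that:
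\begin{enumerate}[ - ]
\item each component of $S$ has negative Euler characteristic;
\item the interior of $N$ has a complete hyperbolic metric;
\item no embedded sphere meets $\Sigma$ transversely in exactly three points.
\end{enumerate}
The first two assumptions are necessary for $\cC(M,\Sigma)$ to be non-empty. The third holds whenever $M$ is irreducible.

Bonahon--Otal \cite{BO} and Lecuire \cite{L1} found the set $\cP(N)$ of bending laminations of the non-Fuchsian geometrically finite metrics on $N$, a rank one cusp being counted as a leaf of weight $\pi$. A lamination $\nu$ lies in $\cP(N)$ when its closed leaves have weights at most $\pi$, the numbers $i(\partial E,\nu)$ have a positive lower bound as $E$ ranges over the essential annuli, and $i(\partial D,\nu)>2\pi$ for all essential discs $D$. We call a pair $(\theta,\lambda)\in(0,\pi)^k\times\ML(S)$ \emph{admissible} if:
\begin{enumerate}[a)]
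\item the closed leaves of $\lambda$ have weights less than $\pi$;
\item $\lambda+\pi\Pi\in\cP(N)$;
\item $i(\partial D,\lambda)>\theta_\sigma$ for every properly embedded disc $D\subset M$ that crosses $\Sigma$ exactly once, at a point of the component $\sigma$, and whose boundary is not peripheral in $S$.
\end{enumerate}
Let $\cA(M,\Sigma)$ be the set of admissible pairs.

When $\Sigma$ is empty the bending map is well understood. Besides the description of its image, Lecuire \cite{L3} proved that it is proper, and Dular--Schlenker \cite{DS} and Dular \cite{Du} proved that it is injective. For closed cone-manifolds, local rigidity is due to Hodgson--Kerckhoff \cite{HK}, global rigidity for angles at most $\pi$ to Kojima \cite{Ko} and Weiss \cite{We}, and the description of thin parts to Boileau--Leeb--Porti \cite{BLP}. The closest earlier work is that of Lecuire--Schlenker \cite{LS}. They prescribed the bending lamination when $M$ is a product and $\Sigma$ is a union of vertical arcs, and pointed out that their theorems do not cover more general manifolds with particles. We treat these manifolds, and we also allow closed singular curves.

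\begin{theorem}\label{main}
The image of $b$ is $\cA(M,\Sigma)$, and $b$ is proper onto this image. More precisely, if $b(C_n)$ tends to an admissible pair $(\theta,\lambda)$, then a subsequence of $(C_n)$ converges to a convex cone structure $C$ with $b(C)=(\theta,\lambda)$.
\end{theorem}

\begin{theorem}\label{rational}
If $(\theta,\lambda)$ is admissible and $\lambda$ is a weighted multi-curve, then exactly one convex cone structure $C$ satisfies $b(C)=(\theta,\lambda)$.
\end{theorem}

A closed cone-manifold may become Euclidean before its angles reach $\pi$. In our setting no such threshold exists.

\begin{cor}\label{allangles}
Suppose that $N$ has a non-Fuchsian geometrically finite metric whose rank one cusps are given by $\Pi$. Then $(M,\Sigma)$ has a convex cone structure with angles $\theta$ for every $\theta\in(0,\pi)^k$.
\end{cor}

We do not prove that $b$ is injective over laminations that are not multi-curves.

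The holonomy of a cone structure is usually neither discrete nor faithful, so the compactness theorems for Kleinian groups do not apply to it. We show that condition c) keeps the singular set away from the bent part of the boundary. This lets us replace the singular lines by cusps, with uniform negative bounds on the curvature. From there the overall plan is that of \cite{BO} and \cite{L3}. The main new step is Lemma \ref{compare}, a linear bound for the size of the boundary metric in terms of the size of the action of $\pi_1(N)$. It replaces the cut and paste operations of \cite{L3}, and it also controls pinching and twisting. We use the non-singular theory as an input and do not reprove it.

Section 2 collects definitions, quoted results and some lemmas. In Section 3 we bound the actions of $\pi_1(N)$ and the boundary metrics. In Section 4 we deduce that the cone structures converge. Section 5 determines the image of $b$ and completes the proofs.

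\section{Definitions}

\subsection{Cone structures}

A \emph{standard tube} about a singular line of angle $\theta_\sigma$ carries the metric
\[
d\rho^2+\sinh^2\!\rho\,d\phi^2+\cosh^2\!\rho\,dz^2,\qquad \phi\in\R/\theta_\sigma\Z .
\]
Let $C$ be a convex cone structure. By attaching the outward normal rays we extend $C$ to a complete cone-manifold $V$, homeomorphic to the interior of $(M,\Sigma)$. Every geodesic arc of $V$ with endpoints in $C$ lies in $C$. We will use the local Steiner formula. If $E$ is a union of leaf segments of total $\lambda$-length $\ell$, then the points of $V\setminus C$ within distance $t$ of $C$ whose nearest point lies in $E$ fill a set of volume
\begin{equation}\label{steiner}
\tfrac12\,\ell\,\sinh^2 t .
\end{equation}

The metric $h$ induced on $\partial C$ is hyperbolic, with cone points at $\partial\Sigma$. Suppose that the angles are at most $\alpha<\pi$. Then the discs of some radius $r_0=r_0(\alpha)$ about the cone points are embedded and disjoint, and they miss all simple closed geodesics and all measured geodesic laminations \cite{DP}. We call these totally geodesic discs the \emph{caps}.

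We identify two structures if they differ by an isometry that preserves each component of $\Sigma$ and is isotopic to the identity on $S$. We say that $C_n$ \emph{converges} to $C$ if larger and larger neighborhoods of $C$ in $V$ embed in $V_n$ by maps that respect the singular sets and have biLipschitz constants tending to $1$, in such a way that $C_n$ tends to $C$ in the Hausdorff topology and the boundary markings eventually agree.

\begin{theorem}[{\cite[\S3 and \S5]{BLP}}]\label{blp}
Fix $0<\beta\le\alpha<\pi$. Consider the complete orientable hyperbolic cone $3$-manifolds of infinite diameter whose singular set is a $1$-manifold, whose angles lie in $[\beta,\alpha]$, and which contain no sphere with exactly three cone points.
\begin{enumerate}[1)]
\item There is $r_1=r_1(\alpha,\beta)>0$ such that the $r_1$-neighborhood of the singular set is a disjoint union of standard tubes.
\item Any sequence of such manifolds, based at the centers of embedded non-singular balls of a fixed radius, has a subsequence converging to a complete hyperbolic cone-manifold. The convergence is given by biLipschitz embeddings of compact sets that respect the singular sets.
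\end{enumerate}
\end{theorem}

Part 1) is what the description of the thin part in \cite{BLP} gives when there are no spheres with three cone points.

\begin{theorem}[\cite{HK}]\label{hk}
The deformations of a closed orientable hyperbolic cone $3$-manifold, singular along a link with angles at most $2\pi$, are locally parametrized by the cone angles.
\end{theorem}

\subsection{Removing the singular set}\label{drill}

We call $r\le r_0$ a \emph{tube radius} for $C$ if the $r$-neighborhood of the singular set of $V$ is a disjoint union of standard tubes that meet $\partial C$ only in the caps. Every $C$ has a tube radius.

The following construction is classical, see \cite{Ko}. Choose positive functions $u,v$ on $(-\infty,r]$ with positive first and second derivatives, equal to $\sinh$ and $\cosh$ on $[r/2,r]$, and exponential near $-\infty$. Replace each tube by the metric
\[
d\rho^2+u(\rho)^2d\phi^2+v(\rho)^2dz^2,\qquad\rho\le r .
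\]
The curvatures of the coordinate planes are $-u''/u$, $-v''/v$ and $-u'v'/(uv)$. We obtain a complete metric on the interior of $N$, with curvature between two negative constants that depend only on $r$. The meridians are parabolic. The lifted tubes are convex, and the slices where $z$ is constant are totally geodesic. So $C$ becomes a convex set $C^\flat$. Its boundary is $S$, with a complete metric $h^\flat$ of finite area and pinched negative curvature, and it is still bent along $\lambda$.

By a \emph{drilled core} we mean either such a set $C^\flat$, or the convex core of a non-Fuchsian geometrically finite metric on $N$ whose rank one cusps are given by $\Pi$. In both cases $X$ denotes the universal cover of the complete manifold, $\tilde C\subset X$ the preimage of the core, and $\ell_X$ the translation length. For each component $F$ of $S$ we fix a homomorphism $\pi_1(F)\to\pi_1(N)$ induced by the inclusion. It comes with an equivariant $1$-Lipschitz map $f:\tilde F\to\partial\tilde C$.

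\subsection{Curves with small bending}

The total curvature in $X$ of a geodesic arc of $\partial\tilde C$ is at most the $\lambda$-measure of its interior. We need three facts on total curvature, see \cite{AB} and \cite{ML}. In a Hadamard manifold, an inscribed polygon has at most the total curvature of the curve. An arc of total curvature $\kappa<\pi$ in such a manifold is at most $1/\cos(\kappa/2)$ times as long as its chord. A closed curve in $\Hp^3$ has total curvature greater than $2\pi$.

The next lemma is a form of the small bending lemma of \cite[Appendix]{L1}.

\begin{lemma}\label{small}
Let $\kappa<\pi$. There is $K$, depending only on $\kappa$ and on the curvature bounds, with the following properties in any drilled core.
\begin{enumerate}[1)]
\item If the interior of $[y,y']\subset\tilde F$ has measure at most $\kappa$, then $d(y,y')\le K\,d(f(y),f(y'))$.
\item A closed geodesic $c\subset S$ with $i(c,\lambda)\le\kappa$ has length at most $K(\ell_X(c)+1)$.
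\end{enumerate}
\end{lemma}

\begin{proof}
Part 1) is the chord inequality. It applies to each arc of a lift of $c$ that is shorter than $c$. In a Gromov hyperbolic space, a path that is quasi-geodesic at a large enough scale is quasi-geodesic. So either $c$ has bounded length or its lift is a quasi-geodesic with uniform constants. This gives 2).
\end{proof}

\begin{lemma}\label{lifts}
For each drilled core there is $\eta>0$ with the following property. Consider the closed geodesics $c\subset S$ with at most one double point and with $i(c,\lambda)<\eta$. They are loxodromic in $X$, and their lifts to $\partial\tilde C$ are embedded lines. Two such lines that are invariant under commuting non-trivial elements of $\pi_1(N)$ coincide.
\end{lemma}

\begin{proof}
The lengths of the closed geodesics of $S$ are bounded below. Hence the total curvature of an arc of any fixed length on a lift of $c$ tends to $0$ with $\eta$. For small $\eta$ the lift is therefore an embedded quasi-geodesic, and it lies within $o(1)$ of an axis. Commuting elements have the same axis, so the two lines of the statement stay within $o(1)$ of each other in $X$.

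The geodesics with at most one double point lie in a fixed compact subset of $S$. The core is a manifold with Lipschitz boundary, so points above this compact set that are close in $X$ are close in $\partial\tilde C$. The two lines thus lift to geodesics of $\tilde F$ at bounded distance from each other. Such geodesics are equal.
\end{proof}

\subsection{Real trees}

In $\pi_1(N)$ and in $\pi_1(F)$, virtually nilpotent subgroups are abelian and maximal abelian subgroups are malnormal. The real tree dual to a measured lamination on $F$ does not depend on the metric, and its arc stabilizers are cyclic. The following lemma is the usual argument for the smallness of limiting actions, in quantitative form.

\begin{lemma}\label{acyl}
\begin{enumerate}[1)]
\item Suppose that two non-commuting elements of $\pi_1(N)$ move each of $x,y\in X$ by at most $D$. Then $d(x,y)\le K(D+1)$, where $K$ depends only on the curvature bounds.
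\item Suppose that two non-commuting elements of $\pi_1(F)$ move each of two points $x,y$ of a dual tree by at most $D$. Then $d(x,y)\le100D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the elements $a$ and $a'$, and let $g\ne1$ be their commutator. Set $t=d(x,y)-100D$ and assume that $t>0$. On the middle part of $[x,y]$, both $a$ and $a'$ act as translations by at most $D$. This is exact in a tree, and in $X$ it holds up to an error exponentially small in $t$. Hence $g$, $aga^{-1}$ and $a'ga'^{-1}$ fix an arc in the case of a tree. In $X$, if $t$ is large, they move the midpoint by less than the Margulis constant. In both cases these three elements commute. By malnormality $a$ and $a'$ lie in the maximal abelian subgroup containing $g$, a contradiction.
\end{proof}

An action on a real tree $\cT$ is \emph{small} if its arc stabilizers are virtually abelian. A geodesic lamination on a component of $\partial N$ is \emph{realized} in $\cT$ if some continuous equivariant map from the universal cover of that component to $\cT$ is injective on each lifted leaf. The following theorem of Lecuire extends a result of Otal \cite{Ot}.

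\begin{theorem}[{\cite[Proposition 6.1]{L2}}]\label{realized}
Let $\nu\in\cP(N)$, and consider a non-trivial minimal small action of $\pi_1(N)$ on a real tree $\cT$. Then some component of the support of $\nu$ is realized in $\cT$.
\end{theorem}

\subsection{Admissible pairs}

Let $\cP_0\subset\ML(S)$ be the set defined by conditions a) and b). Dular \cite[Theorem B]{Du}, building on \cite{L3}, proved that the bending map is a homeomorphism from the non-Fuchsian geometrically finite metrics on $N$ onto $\cP(N)$ with the tubular topology. Restrict it to the metrics whose rank one cusps are given by $\Pi$. We get a homeomorphism from an open subset of the Teichm\"uller space of $S$ onto $\cP_0$ with its usual topology. By invariance of domain, $\cP_0$ is open.

For $\lambda\in\cP_0$ we write $C^0(\lambda)$ for the corresponding convex core. Its boundary metric depends continuously on $\lambda$ by \cite{Bo}.

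\begin{lemma}\label{margin}
Each admissible pair has a neighborhood $U$ and a number $\xi>0$ such that, for all $(\theta',\lambda')\in U$:
\begin{enumerate}[1)]
\item $i(\partial D,\lambda')\ge2\pi+\xi$ for each disc $D\subset M\setminus\Sigma$ whose boundary is essential in $S$;
\item $i(\partial D,\lambda')\ge\theta'_\sigma+\xi$ for each disc $D$ as in condition c).
\end{enumerate}
In particular $\cA(M,\Sigma)$ is open.
\end{lemma}

\begin{proof}
Let $(\theta,\lambda)$ be admissible. Since $\cP_0$ is open, there is $\eps>0$ such that $(1-\eps)\lambda'\in\cP_0$ for all $\lambda'$ near $\lambda$. This gives 1).

Suppose that 2) fails. Then there are $\lambda_n\to\lambda$, a component $\sigma$, and discs $D_n$ as in c) crossing $\sigma$, with $\limsup i(\partial D_n,\lambda_n)\le\theta_\sigma<\pi$. The curve $\partial D_n$ is homotopic in $N$ to a meridian, so it is parabolic in $C^0(\lambda_n)$. By Lemma \ref{small} its length on $\partial C^0(\lambda_n)$ is bounded. These boundary metrics converge, so $\partial D_n$ is constant along a subsequence. This contradicts c).
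\end{proof}

\section{Convergence of representations}

In Sections 3 and 4, $(C_n)$ is a sequence of convex cone structures whose data $(\theta_n,\lambda_n)$ tend to an admissible pair $(\theta,\lambda)$. We discard finitely many terms when needed. The letter $K$ denotes constants independent of $n$.

\begin{prop}\label{bounded}
The structures $C_n$ have a common tube radius. For the resulting drilled cores there are points $x_n\in\tilde C_n$ such that $d(x_n,gx_n)$ is bounded for each $g\in\pi_1(N)$. For each component $F$ of $S$ there are points $y_n\in(\tilde F,h_n^\flat)$ such that $d(f_n(y_n),x_n)$ is bounded and $d(y_n,gy_n)$ is bounded for each $g\in\pi_1(F)$.
\end{prop}

\subsection{Thin necks}

A thin neck of $C_n$ cannot carry much more bending than the total angle around its axis. We use this twice, first for necks around a singular line.

\begin{lemma}\label{tube}
The structures $C_n$ have a common tube radius $r$.
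\end{lemma}

\begin{proof}
Take $r_1\le\min(1,r_0)$ as in Theorem \ref{blp}. If the lemma fails then, along a subsequence, some point $p\in\partial C_n$ outside the caps lies at distance $\eps=\eps_n\to0$ from a singular line $\sigma$. We work in the $r_1$-tube of $\sigma$, unwrapped along the axis if $\sigma$ is closed. The axis meets $C_n$ in an interval $I$. If $I\ne\R$, the part of $C_n$ in the tube lies between the two caps. For $z\in I$, let $R(\phi,z)$ be the largest $\rho\le r_1$ with $(\rho,\phi,z)\in C_n$.

\begin{claim}\label{harnack}
If $z,z'\in I$ and $|z-z'|\le2$, then $R(\phi',z')\le K\,R(\phi,z)$ for all $\phi,\phi'$.
\end{claim}

\begin{proof}
Write $R'=R(\phi',z')$ and let $\vartheta<\pi$ be the cone angle. The geodesic loop that goes once around the axis from $(R',\phi',z')$ lies in $C_n$. It passes through all values of $\phi$, and $\tanh\rho\ge\cos(\vartheta/2)\tanh R'$ along it. Hence $R'\le K\,R(\phi,z')$.

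Now work in the half-plane of angle $\phi$. On the side of $z$ opposite to $z'$, take the point of the axis at distance $1$ from $z$ if it lies in $I$. Otherwise take the point of the cap with $\rho=r_1$. The segment from this point to $(R(\phi,z'),\phi,z')$ lies in $C_n$. It crosses the level $z$ with $\rho\ge R(\phi,z')/K$.
\end{proof}

Put $p$ at the level $z=0$. We have $R=r_1$ at the ends of $I$. So Claim \ref{harnack} shows that, for small $\eps$, the interior of $I$ contains $[-2,2]$ and $R\le K\eps$ there. The slice of $C_n$ at $z=0$ is a disc $D$ that crosses $\Sigma$ once, and its boundary has length $O(\eps)$. A peripheral loop through a point outside the caps has length bounded below. Thus $D$ is a disc as in condition c).

A leaf of $\lambda_n$ through $\partial D$ stays within $K\eps$ of the axis for a length $2$ in each direction. So it is almost parallel to the axis, and it crosses the slab $|z|\le1$ monotonically, in a segment of length at least $2$. Apply (\ref{steiner}) to these segments. The resulting set is contained in $\{\rho\le t+K\eps,\ |z|\le1+t\}$. Comparing volumes gives
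\begin{equation}\label{neck}
i(\partial D,\lambda_n)\,\sinh^2t\ \le\ \theta_{n,\sigma}\,(1+t)\,\sinh^2(t+K\eps).
\end{equation}
With $t=\sqrt\eps$ we get $i(\partial D,\lambda_n)\le\theta_{n,\sigma}+o(1)$. This contradicts Lemma \ref{margin}.
\end{proof}

From now on we drill each $C_n$ with the radius $r$. The curvature bounds of $X_n$ and of $h_n^\flat$ are then uniform, and the metric is hyperbolic within distance $r/2$ of the leaves of $\lambda_n$. The next lemma is the analogue of \cite[Lemme 4.1]{L1}. Its last step is the averaging argument of \cite{Br}.

\begin{lemma}\label{length}
The lengths of the laminations $\lambda_n$ on $\partial C_n$ are bounded.
\end{lemma}

\begin{proof}
We first bound from below the lengths of the essential loops of $(S,h_n^\flat)$ that are trivial in $N$. Meridians are non-trivial and $\pi_1(N)$ has no torsion. So if no such bound exists, there is a simple closed geodesic $c$ of length $\eps=\eps_n\to0$ that bounds a disc in $N$.

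The unit neighborhood of $c$ lifts to an annulus in $\partial\tilde C_n$ whose cross-sections have length $O(\eps)$. A leaf segment of length $2$ centered on $c$ is a geodesic of $X_n$. It therefore runs across this annulus at unit speed, up to an additive error $O(\eps)$. So all such segments lie within $K\eps$ of one of them. With that segment as the axis, (\ref{neck}) holds with $2\pi$ in place of $\theta_{n,\sigma}$. Hence $i(c,\lambda_n)\le2\pi+o(1)$, which contradicts Lemma \ref{margin}.

It follows that, for some fixed $t<r/2$, every disc of radius $t$ in $\tilde F$ embeds in $\partial\tilde C_n$. By (\ref{steiner}), the $\lambda_n$-length of the leaves in such a disc is at most a constant times the volume of a ball of radius $2t$ in $X_n$. We integrate this bound over the center of the disc. The area of $h_n^\flat$ is bounded, so the lemma follows.
\end{proof}

\subsection{Comparing the boundary with the interior}

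Fix a finite generating set of $\pi_1(N)$, and set
\[
D_n=1+\inf_{x\in X_n}\max_s d(x,sx),
\]
where $s$ ranges over the generators. Choose $x_n\in\tilde C_n$ that is moved at most $D_n$ by each generator. This is possible because the projection onto $\tilde C_n$ does not increase distances.

\begin{lemma}\label{compare}
For each component $F$ of $S$ there are points $y_n\in(\tilde F,h_n^\flat)$ such that $d(f_n(y_n),x_n)\le KD_n$, and $d(y_n,gy_n)\le K_gD_n$ for each $g\in\pi_1(F)$.
\end{lemma}

\begin{proof}
We will mark points of $\tilde F$ whose images are near $x_n$, and join them by arcs with bending less than $\pi$. Let $w<\pi$ be the largest weight of a closed leaf of $\lambda$, or $0$ if there is none. Fix a small $\delta>0$. In this proof the constants in $O(\delta)$ are universal.

There is a pants decomposition $P$ of $F$ with $i(P,\lambda)\le\delta$, by \cite[Lemma 4.1]{L3} applied to $\lambda+\pi\Pi$. For small $\delta$ it cannot cross a closed leaf of $\lambda$, so it contains the closed leaves lying in $F$. In each pair of pants $Q$ choose a figure eight curve $e_Q$. There are at most six types of essential simple arcs in $Q$, so $i(e_Q,\lambda)=O(\delta)$.

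Let $a_Q,a_Q'\in\pi_1(F)$ be the generators of $\pi_1(Q)$ given by the two loops of $e_Q$. They do not commute in $\pi_1(N)$ when $\delta$ is small. Otherwise the two lifts of $e_Q$ through a lift of its double point would contradict Lemma \ref{lifts} for the core $C^0(\lambda)$.

Fix a hyperbolic metric $h_0$ of finite area on $F$. We call \emph{marked points} the lifts to $\tilde F$ of the double points of the $h_0$-geodesics $e_Q$. A marked point $z$ is determined by the two elements $a,a'$ given by its loops, which are simultaneously conjugate to some $a_Q,a_Q'$. The same elements determine a lift $z_n$ of the double point of the $h_n^\flat$-geodesic $e_Q$. The correspondence $z\mapsto z_n$ is equivariant.

\begin{claim}\label{near}
For each marked point $z$, we have $d(f_n(z_n),x_n)\le K_zD_n$.
\end{claim}

\begin{proof}
By Lemma \ref{small}, the $h_n^\flat$-length of $e_Q$ is at most $KD_n$. So $a$ and $a'$ move $f_n(z_n)$ by at most $KD_n$. They are fixed words in the generators, so they move $x_n$ by at most $K_zD_n$. Lemma \ref{acyl} gives the claim.
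\end{proof}

\begin{claim}\label{chain}
Any two marked points are joined by a finite chain of marked points in which the $h_0$-segment between consecutive points has $\lambda$-measure at most $w+O(\delta)$.
\end{claim}

\begin{proof}
The loops of $e_Q$ generate $\pi_1(Q)$. So their lifts connect all the marked points in one lift of $Q$, with steps of measure $O(\delta)$.

Consider two lifts of pairs of pants that are adjacent along a lift $\tilde c$ of a curve of $P$. The double point of $e_Q$ can be joined to any boundary curve of $Q$ by a path that crosses each arc of $\lambda\cap Q$ at most once. So on each side of $\tilde c$, some marked point is joined to $\tilde c$ by a path of measure $O(\delta)$. After translating one of the paths along $\tilde c$, their ends are less than one period apart. Moving along $\tilde c$ between them costs at most $\delta$, and crossing $\tilde c$ costs at most $w$.
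\end{proof}

\begin{claim}\label{transfer}
Let $z,z'$ be consecutive points of such a chain. For large $n$, the interior of $[z_n,z_n']$ has $\lambda_n$-measure at most $w+O(\delta)$.
\end{claim}

\begin{proof}
Both $(\tilde F,h_0)$ and $(\tilde F,h_n^\flat)$ map equivariantly to the tree dual to $\lambda_n$. Here we send a lifted closed leaf to the midpoint of its edge. The images of $z$ and of $z_n$ are both moved at most $i(e_Q,\lambda_n)$ by $a$ and $a'$, and this number is $O(\delta)$ for large $n$. By Lemma \ref{acyl} the two images are $O(\delta)$ apart. The same holds for $z'$ and $z_n'$. Since $\lambda_n\to\lambda$, the images of $z$ and $z'$ are at most $w+O(\delta)$ apart for large $n$. The claim follows from the triangle inequality.
\end{proof}

Choose $\delta$ so small that the bound in Claim \ref{transfer} is less than $\pi$. For consecutive points of a chain, Lemma \ref{small} and Claim \ref{near} give
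\[
d(z_n,z_n')\le K\,d(f_n(z_n),f_n(z_n'))\le K_{z,z'}D_n .
\]
Let $y$ be any marked point. Summing along a chain from $y$ to $gy$ proves the lemma.
\end{proof}

\subsection{Bounding the actions}

\begin{proof}[Proof of Proposition \ref{bounded}]
By Lemmas \ref{tube} and \ref{compare}, it is enough to bound $D_n$. Suppose that $D_n\to\infty$ along a subsequence. By \cite{Be} and \cite{Pa}, after a further extraction, the spaces $X_n$ rescaled by $1/D_n$ yield a non-trivial minimal action of $\pi_1(N)$ on a real tree $\cT$, with $\ell_\cT=\lim\ell_{X_n}/D_n$. Lemma \ref{acyl} shows that arc stabilizers are abelian. By Theorem \ref{realized}, some component $L$ of the support of $\lambda+\pi\Pi$ is realized in $\cT$.

A realized closed curve has positive translation length, and the meridians have length zero. So $L$ is a component of $\lambda$. Let $F$ be the component of $S$ that contains it.

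Let $\hat h_n$ be the complete hyperbolic metric on $F$ conformal to $h_n^\flat$. By the Ahlfors--Schwarz lemma the two metrics are uniformly biLipschitz. Lemma \ref{compare} shows that $\ell_{\hat h_n}(g)/D_n$ is bounded for each $g$. By Thurston's compactification (see \cite{Ot}), a subsequence of $\ell_{\hat h_n}/D_n$ converges to $i(\cdot,\mu)$ for some $\mu\in\ML(F)$, possibly zero. The convergence holds on all closed curves, and uniformly on compact subsets of $\ML(F)$. Lemma \ref{length} gives $i(\lambda,\mu)=0$. Since $f_n$ is $1$-Lipschitz, we also have
\begin{equation}\label{dominate}
\ell_\cT(g)\le K\,i(g,\mu)\qquad\text{for all }g\in\pi_1(F).
\end{equation}
In particular $L$ is not a closed curve.

Let $\Phi$ be a map realizing $L$, and let $l$ be a lifted leaf parametrized by arc length. By compactness, the $\Phi$-images of the unit segments of leaves have length at least some $c>0$. So $\Phi\circ l$ runs monotonically along a line of $\cT$.

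By recurrence there are arbitrarily large $t$ and elements $g\in\pi_1(F)$ such that $g\,l(s)$ is as close as we wish to $l(t+s)$ for $0\le s\le1$. Then $g$ maps a non-degenerate subsegment of $\Phi(l[0,1])$ into $\Phi(l[t,t+1])$ and preserves the direction of the line. Hence $\ell_\cT(g)\ge c(t-2)$. On the other hand, $g$ is represented by a leaf segment of $L$ followed by a short arc. The leaf does not cross $\mu$, so $i(g,\mu)$ is bounded independently of $t$. This contradicts (\ref{dominate}).
\end{proof}

\section{Upgrading the convergence}

By Proposition \ref{bounded}, the metrics $\hat h_n$ stay in a compact subset of Teichm\"uller space. Simple closed geodesics avoid the caps, so they have the same length for $h_n^\flat$ as for the cone metric $h_n$. We may therefore assume that $h_n$ converges to a hyperbolic cone metric $h$ on $\partial M$.

\subsection{The diameter of the core}

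\begin{lemma}\label{diameter}
The diameters of the cone-manifolds $C_n$ are bounded.
\end{lemma}

\begin{proof}
For each $F$ there are uniformly biLipschitz homeomorphisms $(F,h_0)\to(F,h_n^\flat)$ isotopic to the identity. Their lifts send a fixed base point within a bounded distance of $y_n$. Take the neighborhood of $\Sigma$ that defines $N$ so small that these homeomorphisms send the closure of $S\setminus N$ into the tubes.

Each component of the preimage of $\partial N\setminus S$ in $\tilde N$ corresponds to a lifted tube in $X_n$. For a fixed component, the intersection of this tube with $\tilde C_n$ is convex and lies at a bounded distance from $x_n$. For an arc of $\Sigma$, this holds because the tube contains part of a cap. For a circle, the whole tube lies in $\tilde C_n$, and the meridian moves each point of its boundary by a definite amount. By negative curvature the displacement of the meridian tends to infinity, uniformly in $n$, with the distance to the tube. This displacement is bounded at $x_n$.

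Fix a triangulation of $N$ and define an equivariant map $\tilde N\to\tilde C_n$ as follows. Above $S\cap N$ use the homeomorphisms just chosen. Extend by geodesic coning over the rest of the boundary, inside the lifted tubes, and then over the interior. By the previous paragraph, this can be done so that a fundamental domain is sent within a bounded distance of $x_n$.

The quotient map sends $\partial N$ into the union of $\partial C_n^\flat$ and the tubes. As a map of pairs it is homotopic to the inclusion. So it has degree one over the complement of this union, and it covers that complement. Hence the part of $C_n^\flat$ outside the tubes has bounded diameter in $C_n^\flat$.

A path of bounded length that starts outside the tubes enters them to a bounded depth, so it can be pushed out radially at a bounded cost. Every point of $C_n$ is within $r$ of the part outside the tubes. The lemma follows.
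\end{proof}

\subsection{The limit structure}

\begin{prop}\label{proper}
A subsequence of $(C_n)$ converges to a convex cone structure $C$ with $b(C)=(\theta,\lambda)$.
\end{prop}

\begin{proof}
Base $V_n$ at a point of $\partial C_n$ outside the tubes. This point has a lift at a bounded distance from $x_n$, where two fixed non-commuting elements have bounded displacement. If the injectivity radius tended to $0$ there, the lift would lie deeper and deeper in a component of the thin part. Both elements would preserve that component, so they would commute. Hence the base point is the center of a non-singular ball of a fixed radius.

By Theorem \ref{blp}, a subsequence of $(V_n)$ converges to a cone-manifold $V$. By Lemma \ref{diameter}, we may assume that $C_n$ tends to a compact convex set $C\subset V$.

The pleated map $\partial M\to\partial C_n$ is obtained by bending $h_n$ along $\lambda_n$, and bending is continuous in these data \cite{EM}. So the maps subconverge to a pleated map $p:\partial M\to C$, with metric $h$ and bending lamination $\lambda$, which is orthogonal to the singular set. By condition a), $p$ is locally an embedding.

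We use a standard property of compact convex sets. If they converge to a convex set with non-empty interior, then their boundaries are eventually Lipschitz graphs over the limit boundary, and the induced path metrics converge. Applied to the unit neighborhoods of the $C_n$, this shows that the unit neighborhood of $C$, with its singular set, is homeomorphic to $(M,\Sigma)$.

Suppose that $C$ has empty interior. Then $C=p(\partial M)$ is locally planar. So $\lambda=0$, and $C$ is a closed totally geodesic surface orthogonal to the singular set. Hence $M$ is an interval bundle and $\Sigma$ is a union of fibers. If $\Sigma$ is empty, there is an essential vertical annulus. Otherwise $N$ has an essential vertical disc that meets $\Pi$ twice. Both cases contradict $\pi\Pi\in\cP(N)$.

Thus $C$ has non-empty interior, and the property above applies to the sets $C_n$ themselves. It shows that $p$ is an isometry onto $\partial C$, and that $C$ is homeomorphic to $C_n$ for large $n$, compatibly with the boundary markings. By Lemma \ref{tube}, the singular set of $C$ meets $\partial C$ only at the centers of the caps, and the homeomorphisms can be chosen to respect it. So $C$ is a convex cone structure with $b(C)=(\theta,\lambda)$.
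\end{proof}

\section{The image of the bending map}

\begin{prop}\label{necessary}
For every convex cone structure $C$, the pair $b(C)=(\theta,\lambda)$ is admissible.
\end{prop}

\begin{proof}
Condition a) holds because $C$ has non-empty interior.

Let $D$ be a disc as in c). The geodesic of $\partial C$ isotopic to $\partial D$ develops into a curve of $\Hp^3$ that is invariant under a rotation of angle $\theta_\sigma$. Its total curvature per period is at most $i(\partial D,\lambda)$. If the curve lies in the axis, then it is closed and this curvature exceeds $\pi$. Otherwise the orbit of one of its points spans an inscribed regular polygonal line with central angle $\theta_\sigma$. In the hyperbolic plane, the exterior angles of such a line are greater than $\theta_\sigma$. This proves c).

For b) we use a drilled core $C^\flat$ and the constant $\eta$ of Lemma \ref{lifts}, which we take less than $\pi$. Let $E\subset N$ be an incompressible annulus with $i(\partial E,\lambda+\pi\Pi)<\eta$. We may assume that $\partial E$ misses $\Pi$. If the core of $E$ is loxodromic, then by Lemma \ref{lifts} the two boundary lines of a lift of $E$ straighten to the same line of $\partial\tilde C$. If it is parabolic, the same lemma shows that both boundary curves are peripheral, and a parabolic element preserves at most one lifted tube. In both cases $E$ is homotopic into $\partial N$. So the annulus condition holds.

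Now let $D\subset N$ be an essential disc whose boundary meets $\Pi$ minimally, in $j$ points. We need $i(\partial D,\lambda)+j\pi>2\pi$. This is clear if $j\ge3$.

If $j=0$, the geodesic isotopic to $\partial D$ develops into a closed curve of $\Hp^3$. So $i(\partial D,\lambda)>2\pi$.

If $j=1$, then $\partial D\cap S$ is an arc joining two distinct punctures. The boundary of a neighborhood of this arc in $\partial M$ is essential in $S$ and bounds a disc in $N$. Its intersection number with $\lambda$ is $2\,i(\partial D,\lambda)$. The case $j=0$ gives $i(\partial D,\lambda)>\pi$.

If $j=2$, suppose that $i(\partial D,\lambda)=0$. Then the two arcs of a lift of $\partial D$ straighten to lines of $\partial\tilde C$ that are geodesics of $X$ with the same endpoints. So they coincide. This is impossible, because they reach a lift of a component of $\Pi$ from opposite sides.
\end{proof}

For weighted multi-curves we use the doubling argument of \cite{BO}, which also appears in \cite{LS}.

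\begin{proof}[Proof of Theorem \ref{rational}]
Let $B$ be the support of $\lambda$. Let $\Delta$ be the set of admissible pairs whose lamination has support $B$, with the angles and the weights as coordinates. By its definition $\Delta$ is convex. Let $m(t)$ be the number of convex cone structures with data $t\in\Delta$.

We first show that $m$ is locally constant. Let $C$ have data $t$. Its double is a closed cone-manifold, singular along a link. The cone angles are the $\theta_\sigma$ along the double of $\Sigma$, and $2(\pi-w)$ along a component of $B$ of weight $w$. By Theorem \ref{hk}, nearby data are realized by a unique nearby structure on the double.

By this uniqueness, the deformed holonomy is invariant under the involution of the double. So the group of each component of $S\setminus B$ still preserves a plane, close to the original one. Cutting along these planes gives a deformation of $C$ with the prescribed data, and it is the only one near $C$. Together with Proposition \ref{proper}, this shows that $m$ is finite and locally constant. Hence $m$ is constant on $\Delta$.

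We compute $m$ at one point. Raising the weights of $B$ to $\pi$ keeps the lamination in $\cP(N)$. By \cite{BO} and \cite{L1}, $N$ has a convex core with totally geodesic boundary and with rank one cusps along $B\cup\Pi$. Its double has finite volume. For every large integer $q$, Thurston's Dehn filling theorem \cite{Th} deforms the double into a closed hyperbolic orbifold with all cone angles equal to $2\pi/q$. As above, the deformation is symmetric. Half of the orbifold is a convex cone structure with angles $2\pi/q$ and weights $\pi-\pi/q$. Its data $t_q$ lie in $\Delta$ by Proposition \ref{necessary}.

Take two structures with data $t_q$, and make their faces into mirrors. We get two hyperbolic structures on the same compact orbifold. By Mostow rigidity, the lift of the identity to the universal covers is equivariantly homotopic to an isometry. The geodesic homotopy preserves the fixed sets of finite subgroups, so it respects the faces, the edges and the singular lines. On the boundary, the isometry is therefore homotopic to the identity as a map of $2$-orbifolds, and hence isotopic to it on $S$. So the two structures are equal, and $m(t_q)=1$.
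\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Properness is Proposition \ref{proper}. The image of $b$ lies in $\cA(M,\Sigma)$ by Proposition \ref{necessary}. Conversely, let $(\theta,\lambda)$ be admissible, and let $\lambda_n\to\lambda$ be weighted multi-curves. By Lemma \ref{margin}, the pairs $(\theta,\lambda_n)$ are admissible for large $n$. Theorem \ref{rational} provides structures $C_n$ with these data. Proposition \ref{proper} then gives a limit $C$ with $b(C)=(\theta,\lambda)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{allangles}]
By assumption the open set $\cP_0$ is non-empty. No component of $S$ is a thrice punctured sphere, so $\cP_0$ contains a lamination $\lambda$ without closed leaves. Then $t\lambda\in\cP_0$ for all $t\ge1$. The boundary of a disc as in c) is parabolic in $C^0(\lambda)$. By Lemma \ref{lifts}, its intersection number with $\lambda$ is at least some fixed $\eta>0$. So for $t\ge\max(1,\pi/\eta)$, the pair $(\theta,t\lambda)$ is admissible for every $\theta\in(0,\pi)^k$, and Theorem \ref{main} applies.
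\end{proof}

\begin{thebibliography}{BLP}

\bibitem[AB]{AB} S. Alexander and R. Bishop, \emph{The F\'ary--Milnor theorem in Hadamard manifolds}, Proc. Amer. Math. Soc. 126 (1998).

\bibitem[Be]{Be} M. Bestvina, \emph{Degenerations of the hyperbolic space}, Duke Math. J. 56 (1988).

\bibitem[BLP]{BLP}  M. Boileau, B. Leeb and J. Porti, \emph{Geometrization of 3-dimensional orbifolds}, Ann. of Math. 162 (2005).

\bibitem[Bo]{Bo} F. Bonahon, \emph{Variations of the boundary geometry of 3-dimensional hyperbolic convex cores}, J. Differential Geom. 50 (1998).

\bibitem[BO]{BO} F. Bonahon and J.-P. Otal, \emph{Laminations mesur\'ees de plissage des vari\'et\'es hyperboliques de dimension 3}, Ann. of Math. 160 (2004).

\bibitem[Br]{Br} M. Bridgeman, \emph{Average bending of convex pleated planes in hyperbolic three-space}, Invent. Math. 132 (1998).

\bibitem[DP]{DP} E. Dryden and H. Parlier, \emph{Collars and partitions of hyperbolic cone-surfaces}, Geom. Dedicata 127 (2007).

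\bibitem[Du]{Du} B. Dular, \emph{Bending parameterization of geometrically finite hyperbolic manifolds}, arXiv:2609.29450.

\bibitem[DS]{DS} B. Dular and J.-M. Schlenker, \emph{Convex co-compact hyperbolic manifolds are determined by their pleating lamination}, arXiv:2403.10090.

\bibitem[EM]{EM} D. B. A. Epstein and A. Marden, \emph{Convex hulls in hyperbolic space, a theorem of Sullivan, and measured pleated surfaces}, London Math. Soc. Lecture Note Ser. 111 (1987).

\bibitem[HK]{HK} C. Hodgson and S. Kerckhoff, \emph{Rigidity of hyperbolic cone-manifolds and hyperbolic Dehn surgery}, J. Differential Geom. 48 (1998).

\bibitem[Ko]{Ko} S. Kojima, \emph{Deformations of hyperbolic 3-cone-manifolds}, J. Differential Geom. 49 (1998).

\bibitem[L1]{L1} C. Lecuire, \emph{Plissage des vari\'et\'es hyperboliques de dimension 3}, Invent. Math. 164 (2006).

\bibitem[L2]{L2} C. Lecuire, \emph{An extension of the Masur domain}, in Spaces of Kleinian groups, London Math. Soc. Lecture Note Ser. 329 (2006).

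\bibitem[L3]{L3} C. Lecuire, \emph{Properness of the bending map}, arXiv preprint (2025).

\bibitem[LS]{LS} C. Lecuire and J.-M. Schlenker, \emph{The convex core of quasifuchsian manifolds with particles}, Geom. Topol. 18 (2014).

\bibitem[ML]{ML} C. Maneesawarng and Y. Lenbury, \emph{Total curvature and length estimate for curves in CAT($K$) spaces}, Differential Geom. Appl. 19 (2003).

\bibitem[MS]{MS} S. Moroianu and J.-M. Schlenker, \emph{Quasi-Fuchsian manifolds with particles}, J. Differential Geom. 83 (2009).

\bibitem[Ot]{Ot} J.-P. Otal, \emph{Le th\'eor\`eme d'hyperbolisation pour les vari\'et\'es fibr\'ees de dimension 3}, Ast\'erisque 235 (1996).

\bibitem[Pa]{Pa} F. Paulin, \emph{Topologie de Gromov \'equivariante, structures hyperboliques et arbres r\'eels}, Invent. Math. 94 (1988).

\bibitem[Th]{Th} W. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes (1979).

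\bibitem[We]{We} H. Weiss, \emph{Global rigidity of 3-dimensional cone-manifolds}, J. Differential Geom. 76 (2007).

\end{thebibliography}

\end{document}
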